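\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SF}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Twistor curves and minimal embeddings]
{Twistor Curves and Minimal Embeddings of Closed Conformal Surfaces in $\SF^8$}
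\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed surface, orientable or not, with any conformal structure, embeds conformally in the round $8$-sphere as a minimal surface. The area is bounded linearly in terms of the Euler characteristic. The embeddings are superminimal, and within this class the dimension $8$ is optimal. For $n\geq5$ we show that a closed conformal surface has a linearly full superminimal embedding in $\SF^n$ exactly when $n$ is even, if the surface is orientable, and exactly when $n$ is divisible by $4$, if it is not. We also obtain conformal minimal embeddings in $\RP^6$ and in all Wolf spaces of dimension at least $8$. The surfaces are found by deforming a highly ramified cover of a rational curve in the twistor space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and motivation}

Twistor geometry turns certain minimal surfaces in spheres into algebraic curves, and this makes it possible to prescribe their conformal structure. Here we use it to settle the following embedding problem: \textit{is every closed surface, with every conformal structure, an embedded minimal surface in a round sphere of fixed dimension?} The answer is known to be positive for orientable surfaces. For non-orientable surfaces we are not aware of an answer in the literature, even if the dimension of the sphere may depend on the surface. We first recall the setting and the earlier results.

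\subsection{Superminimal surfaces in spheres}
A \textit{closed conformal surface} is a compact connected smooth surface $S$ without boundary, together with a conformal class of metrics. In the orientable case it is a compact Riemann surface. Otherwise $S=\Sigma/\sigma$, where $\Sigma$ is a compact connected Riemann surface and $\sigma$ is an antiholomorphic involution without fixed points. We write $\langle\cdot,\cdot\rangle$ for the complex bilinear extension of the Euclidean product, and $\partial,\bar\partial$ for the derivatives with respect to a local complex coordinate and its conjugate.

\begin{definition}
A conformal minimal immersion $x:S\to\SF^n\subset\R^{n+1}$ is \textit{superminimal} (or \textit{totally isotropic}) if
\[
\langle\partial^ax,\partial^bx\rangle=0\qquad\text{for all }a,b\geq0\text{ with }a+b\geq1.
\]
It is \textit{linearly full} if its image spans $\R^{n+1}$.
\end{definition}

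Calabi~\cite{calabi} showed that all minimal $2$-spheres in $\SF^n$ are superminimal, and described them by horizontal holomorphic curves in a twistor space. Bryant~\cite{bryant4} proved that every compact Riemann surface has a conformal superminimal immersion in $\SF^4$. Hano~\cite{hano} treated linearly full immersions in the other even-dimensional spheres, and Alarc\'on, Forstneri\v c and L\'arusson~\cite{AFLa} added approximation and interpolation to Bryant's theorem. In positive genus Bryant's surfaces are never embedded. However, building on~\cite{bryant6}, Rowland~\cite{rowland} showed that every compact Riemann surface embeds in $\SF^6$ as a pseudoholomorphic curve with null torsion, and so as a superminimal surface (see also~\cite{madnick}).

\subsection{Non-orientable surfaces}
Pseudoholomorphic curves are oriented, so Rowland's theorem gives no information on non-orientable surfaces. For these, the general existence results for closed minimal surfaces prescribe the topology but not the conformal structure. Lawson~\cite{lawson} immersed all of them, except $\RP^2$, minimally in $\SF^3$. Very recently Karpukhin, Kusner, McGrath and Stern~\cite{KKMS} embedded all of them minimally in $\SF^4$. Twistor methods were applied to non-orientable surfaces in~\cite{ejiri,ishihara}. For \textit{open} surfaces, orientable or not, proper conformal minimal embeddings in $\R^5$ were constructed in~\cite{AFL5,AFLno}.

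Our main result is the following.

\begin{theorem}\label{main}
Every closed conformal surface $S$ admits a conformal superminimal embedding in $\SF^8$, of area at most $540\pi\,(4-\chi(S))$.
\end{theorem}

\noindent In fact we determine all the spheres of dimension at least $5$ that can occur. It turns out that Rowland's dimension $6$ is not enough.

\begin{theorem}\label{alldim}
Let $S$ be a closed conformal surface and let $n\geq5$. A linearly full conformal superminimal embedding $S\to\SF^n$ exists if and only if
\begin{itemize}
\item $n$ is even, when $S$ is orientable;
\item $n$ is divisible by $4$, when $S$ is non-orientable.
\end{itemize}
Moreover, no Klein bottle has a superminimal embedding in $\SF^7$. Hence $8$ is the least dimension of a sphere containing every closed conformal surface as an embedded superminimal surface.
\end{theorem}

\noindent The necessity of the two conditions follows quickly from Calabi's theory; for $\RP^2$ the restriction on $n$ is due to Ejiri~\cite{ejiri}. The substance of the theorem is existence. The same construction applies to other targets, among them the \textit{Wolf spaces}, that is, the quaternionic K\"ahler symmetric spaces of compact type.

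\begin{theorem}\label{others}
Every closed conformal surface admits a conformal minimal embedding in $\RP^6$ and in every Wolf space of dimension at least $8$, for instance in $\mathbb{HP}^2$ and in $G_2/SO(4)$.
\end{theorem}

To treat $S=\Sigma/\sigma$ one needs horizontal curves that intertwine $\sigma$ with the real structure of the twistor space. Such curves are easy to find if they are allowed to be multiple covers: one composes the Veronese curve with an odd power $\varphi^N$ of a suitable meromorphic function. As $N$ grows, the degree of the cover grows while its set of ramification points stays the same. We show that for large $N$ the horizontal deformations of the cover are unobstructed, and numerous enough to separate points and tangent vectors. The key step is to solve the linearised horizontality equation without integration. For this we borrow Hautus' controllability test~\cite{hautus}; the principle that underdetermined linear equations can be solved by differential operators is also found in~\cite[\S2.3.8]{gromov}.

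Section~\ref{twistor} collects the properties of twistor fibrations that we need. Section~\ref{deform} contains the deformation theory of the ramified cover. In Section~\ref{position} a general position argument yields the embeddings, and so Theorems~\ref{main} and~\ref{others}. The obstructions in Section~\ref{low} complete the proof of Theorem~\ref{alldim}.

\section{Twistor fibrations and the Veronese curve}\label{twistor}

\subsection{The twistor space of an even-dimensional sphere}
Let $m\geq1$ and $V=\C^{2m+1}$. Denote by $Z_m$ the variety of isotropic $m$-planes $E\subset V$. It has dimension $m(m+1)/2$ and is homogeneous under $SO(V)$. Orthogonal complements are taken with respect to $\langle\cdot,\cdot\rangle$. The subspaces
\[
D_E=\Hom(E,E^\perp/E)\subset T_EZ_m\subset\Hom(E,V/E)
\]
form an invariant holomorphic subbundle $D$ of rank $m$. A holomorphic map from a Riemann surface to $Z_m$ is \textit{horizontal} if it is tangent to $D$. The map $j(E)=\bar E$ is an antiholomorphic involution of $Z_m$ which preserves $D$ and has no fixed points.

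Each $E$ has a basis $a_1+ib_1,\dots,a_m+ib_m$, where $a_1,b_1,\dots,a_m,b_m$ are real and orthonormal. Let $\hat\pi(E)$ be the vector which completes this list to a positive orthonormal basis of $\R^{2m+1}$. This defines the twistor projection $\hat\pi:Z_m\to\SF^{2m}$. We have $E^\perp=E\oplus\C\hat\pi(E)$ and
\begin{equation}\label{sign}
\hat\pi\circ j=(-1)^m\hat\pi.
\end{equation}
We write $\pi:Z_m\to\RP^{2m}$ for the induced map, so that $\pi\circ j=\pi$ for every $m$.

The next lemma is classical~\cite{calabi}.

\begin{lemma}\label{projection}
The differential of $\hat\pi$ maps each $D_E$ isomorphically onto the tangent space of $\SF^{2m}$. If $f$ is horizontal, then $x=\hat\pi\circ f$ is harmonic and $\langle\partial^ax,\partial^bx\rangle=0$ for $a+b\geq1$.
\end{lemma}

\begin{proof}
Put $x=\hat\pi(E)$. A vector of $D_E$ has the form $v\mapsto\ell(v)x$, with $\ell\in E^*$. Differentiating $\langle x,v\rangle=0$, we see that its image $\dot x$ satisfies $\langle\dot x,v\rangle=-\ell(v)$ for $v\in E$. So $d\hat\pi$ is injective on $D_E$, which has real dimension $2m$.

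Now let $f$ be horizontal and let $v$ be a local holomorphic section of the corresponding bundle $E$. From $\langle x,v\rangle=0$ and $\langle x,x\rangle=1$ we get $\bar\partial x\in E$. Hence $\bar\partial^ax\in E$ for all $a\geq1$, and the isotropy relations follow by conjugation. By horizontality, $\partial\bar\partial x$ lies in $E\oplus\C x$. It is real, so it is a multiple of $x$, and $x$ is harmonic.
\end{proof}

\subsection{The Veronese curve}\label{veronese}
Let $a(t)\in PGL_2(\C)$ denote multiplication by $t\in\C^*$ on $\CP^1=\C\cup\{\infty\}$. Let $SO(3)\subset PGL_2(\C)$ be the group of transformations commuting with the antipodal map $t\mapsto-1/\bar t$.

Identify $\R^{2m+1}$ with the space of spherical harmonics of degree $m$. The irreducible action of $SO(3)$ extends to a homomorphism $PGL_2(\C)\to SO(V)$. There is a basis $v_{-m},\dots,v_m$ of $V$ such that $a(t)v_k=t^kv_k$. Moreover $\bar v_k\in\C v_{-k}$, and $\langle v_k,v_l\rangle=0$ unless $k+l=0$. The plane $E_0$ spanned by $v_1,\dots,v_m$ is isotropic and is preserved by the stabiliser of $\infty$. We can therefore define the \textit{Veronese curve}
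\[
\gamma:\CP^1\to Z_m,\qquad\gamma(h\cdot\infty)=hE_0\quad(h\in PGL_2(\C)).
\]
It is horizontal, because the lowering operator maps $E_0$ into $E_0\oplus\C v_0=E_0^\perp$. Since $\gamma(0)=\bar E_0$ and $SO(3)$ is transitive on $\CP^1$, we have $\gamma(-1/\bar t)=j(\gamma(t))$.

The map $\hat\pi\circ\gamma$ is $SO(3)$-equivariant, so it is linearly full. Its components are eigenfunctions of the Laplacian of the unit $2$-sphere with eigenvalue $m(m+1)$. Hence its energy, which equals its area counted with multiplicity, is $2\pi m(m+1)$.

\subsection{Admissible fibrations}
We isolate the properties that will be used in the construction.

\begin{definition}\label{admissible}
Let $Z$ be a complex projective manifold, homogeneous under a complex semisimple group $G$ with Lie algebra $\g$. Let $D\subset TZ$ be an invariant holomorphic subbundle of rank $r$ and corank $\kappa\geq1$; holomorphic curves tangent to $D$ are again called horizontal. A smooth map $\pi:Z\to M$ to a Riemannian manifold of dimension $2r$ is an \textit{admissible fibration} if the following hold.
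\begin{itemize}
\item[(T1)] The differential $d\pi$ is an isomorphism on each fibre of $D$, and $\pi\circ f$ is weakly conformal and harmonic for every horizontal $f$.
\item[(T2)] There is an antiholomorphic involution $j$ of $Z$ which preserves $D$ and satisfies $\pi\circ j=\pi$.
\item[(T3)] There are a homomorphism $PGL_2(\C)\to G$ and an equivariant horizontal map $\gamma:\CP^1\to Z$ such that $\gamma(-1/\bar t)=j(\gamma(t))$. If $\g_k$ denotes the subspace on which $\Ad a(t)$ acts as $t^k$, then $\g_{\geq0}$ is contained in the isotropy algebra of $\gamma(\infty)$.
\end{itemize}
We denote by $A_0$ the energy of $\pi\circ\gamma$.
\end{definition}

\begin{example}\label{exsphere}
For $m\geq2$ the map $\pi:Z_m\to\RP^{2m}$ is admissible, with
\[
r=m,\qquad\kappa=\frac{m(m-1)}2,\qquad A_0=2\pi m(m+1).
\]
Indeed, an endomorphism of $V$ of non-negative weight preserves $E_0$, and the other conditions were checked above.
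\end{example}

\begin{example}\label{exwolf}
Let $M$ be a Wolf space and let $G$ be the corresponding complex simple adjoint group, which has rank at least $2$. The twistor space $Z$ of $M$ is the orbit in $\mathbb P(\g)$ of the line spanned by a highest root vector. The horizontal distribution $D$ is its invariant contact structure, so $\kappa=1$. The real structure $j$ is induced by the conjugation of $\g$ with respect to its compact form. Properties (T1) and (T2) are standard~\cite{wolf,salamon,bryantlie}.

For (T3) take a principal homomorphism $PGL_2(\C)\to G$ which maps $SO(3)$ to the compact form~\cite{kostant}. Then $\g_{\geq0}$ is a Borel subalgebra. Let $\beta$ be the highest root, let $\gamma(\infty)$ be its root line, and extend $\gamma$ equivariantly. The contact hyperplane at $\gamma(\infty)$ is generated by the root spaces of the negative roots other than $-\beta$. Since $\beta$ is not simple, these include $\g_{-1}$, and so $\gamma$ is horizontal. Finally $\gamma(0)$ is the root line of $-\beta$, which is $j(\gamma(\infty))$. The identity $\gamma(-1/\bar t)=j(\gamma(t))$ follows by $SO(3)$-equivariance.
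\end{example}

Until the end of the proof of Theorem~\ref{general} we fix an admissible fibration. For $Y\in\g$ and $z\in Z$, we write $Y\cdot z\in T_zZ$ for the value at $z$ of the vector field generated by $Y$. The isotropy algebra of $z$ is denoted by $\p_z$. We put $p=\gamma(1)$.

\begin{lemma}\label{span}
The following hold.
\begin{itemize}
\item[(a)] $\g_{>0}\cdot p=\g_{<0}\cdot p=T_pZ$.
\item[(b)] The subalgebras $\p_{\gamma(t)}$, for $t\in\C^*$, span $\g$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying $t\mapsto1/t$ to (T3) gives $\g_{\leq0}\subset\p_{\gamma(0)}$. Hence $\g_{>0}+\p_{\gamma(0)}=\g$. The translation $t\mapsto t+1$ is the exponential of an element of $\g_1$, so it preserves $\g_{>0}$, and it carries $\gamma(0)$ to $p$. Therefore $\g_{>0}+\p_p=\g$. Applying $t\mapsto1/t$ again gives the other half of (a).

By continuity, the span in (b) contains $\p_{\gamma(t)}$ for all $t\in\CP^1$. It is therefore a $PGL_2(\C)$-submodule of $\g$. It contains $\g_{\geq0}$, and so it contains every highest weight vector.
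\end{proof}

\section{Horizontal deformations of a ramified cover}\label{deform}

Let $S$ be a closed conformal surface. If $S$ is orientable, let $\Sigma$ be $S$ with a chosen orientation. Otherwise write $S=\Sigma/\sigma$ as in the introduction. We denote by $g$ the genus of $\Sigma$ and by $K$ its canonical bundle.

\subsection{The cover}
A theorem of Witt~\cite{witt} states that $-1$ is a sum of two squares in the function field of a real algebraic curve without real points. In our notation, there is a meromorphic function $\varphi$ on $\Sigma$ such that
\begin{equation}\label{witteq}
\varphi\circ\sigma=-1/\bar\varphi.
\end{equation}
Such a function cannot be constant. We need the following well-known bound on its degree.

\begin{lemma}\label{wittlemma}
There is a non-constant meromorphic function $\varphi$ on $\Sigma$, of degree $e\leq g+1$, which satisfies~\eqref{witteq} if $S$ is non-orientable.
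\end{lemma}

\begin{proof}
In the orientable case this follows from the Riemann--Roch theorem. Otherwise choose a solution of~\eqref{witteq} of least degree $e$, and let $P_\infty$ be its divisor of poles. Its divisor of zeros is $\sigma P_\infty$. Fix $q\in\Sigma$. The antilinear operator $Jh=\varphi\cdot\overline{h\circ\sigma}$ preserves $H^0(\OO(P_\infty-q-\sigma q))$. If $e\geq g+2$, this space contains some $h\neq0$. Then $Jh/h$ satisfies~\eqref{witteq} and has degree at most $e-2$, a contradiction.
\end{proof}

Fix such a $\varphi$ and let $N$ be the least odd positive integer with $Ne>(4\kappa+1)(g+1)$. Thus
\begin{equation}\label{choiceN}
(4\kappa+1)(g+1)<Ne\leq(4\kappa+3)(g+1).
\end{equation}
The horizontal map that we are going to deform is
\[
f_0=\gamma\circ\psi:\Sigma\to Z,\qquad\text{where }\psi=\varphi^N.
\]
Since $N$ is odd, in the non-orientable case $\psi$ also satisfies~\eqref{witteq}. Hence $f_0\circ\sigma=j\circ f_0$.

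\subsection{The linearised equation}
Put $Q=TZ/D$ and let $\omega:TZ\to Q$ be the projection. A holomorphic map $f$ is horizontal when $\omega(df)=0$. Linearising this equation at $f_0$ gives a differential operator between sheaves of holomorphic sections,
\[
\DD:f_0^*TZ\longrightarrow K\otimes f_0^*Q.
\]
In a local frame of $Q$ we regard $\omega$ as a vector of $1$-forms, and then $\DD s=d(\omega(s))+d\omega(s,df_0)$. We denote by $\NN$ the kernel of $\DD$. It is a sheaf of complex vector spaces, not of $\OO$-modules, and all cohomology groups will be taken in the classical topology.

\begin{remark}\label{ode}
Near a point $q\in\Sigma$ choose a holomorphic splitting $f_0^*TZ=f_0^*D\oplus f_0^*Q$, and write $s=s_D+s_Q$. Then $\DD s$ is the sum of $ds_Q$ and of a term of order zero with holomorphic coefficients. By the existence theorem for linear ordinary differential equations, we can solve $\DD s=\eta$ near $q$ with $\eta$, $s_D$ and $s_Q(q)$ arbitrarily prescribed. This has three consequences.
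\begin{itemize}
\item[(i)] The sequence $0\to\NN\to f_0^*TZ\to K\otimes f_0^*Q\to0$ is exact.
\item[(ii)] Every vector of $T_{f_0(q)}Z$ is the value at $q$ of a germ of $\NN$.
\item[(iii)] If $z$ is a coordinate centred at $q$ and $v\in D_{f_0(q)}$, then $\NN$ has a germ of the form $zv+O(z^2)$.
\end{itemize}
\end{remark}

We now write the equation $\DD s=0$ with constant coefficients. Let $H\in\g$ be the generator of $a(t)$, and put
\[
\p=\p_p,\qquad\p'=\{Y\in\g\mid Y\cdot p\in D_p\}.
\]
Then $T_pZ=\g/\p$ and $Q_p=\g/\p'$. Invariance of $D$ gives $[\p,\p']\subset\p'$, and horizontality of $\gamma$ gives $H\in\p'$. Hence we have well-defined linear maps
\[
A,B:\g/\p\to\g/\p',\qquad A(Y+\p)=[H,Y]+\p',\qquad B(Y+\p)=Y+\p'.
\]

Let $P$ be the sum of the divisor of zeros and the divisor of poles of $\varphi$. Let $R$ be the divisor of zeros of $d\varphi/\varphi$. Their supports are disjoint, and
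\begin{equation}\label{degrees}
\deg P=2e,\qquad\deg R\leq2g-2+2e\leq4g.
\end{equation}
Let $\theta$ be the meromorphic vector field dual to $d\psi/\psi=N\,d\varphi/\varphi$. It has simple zeros on the support of $P$, and its divisor of poles is $R$. Observe that $P$ and $R$ do not depend on $N$.

\begin{lemma}\label{constant}
Outside $P$ and $R$, write a local section of $f_0^*TZ$ as $s=a(\psi)_*\xi$, where $\xi$ is a holomorphic function with values in $T_pZ$. Then $\DD s=0$ if and only if
\begin{equation}\label{system}
B\,\theta\xi+A\,\xi=0.
\end{equation}
\end{lemma}

\begin{proof}
For a holomorphic function $u$ with values in $\g$, consider the variation $f_\varepsilon=\exp(\varepsilon u)f_0$. It satisfies
\[
df_\varepsilon=\exp(\varepsilon u)_*\bigl(df_0+\varepsilon\,du\cdot f_0+O(\varepsilon^2)\bigr).
\]
Since $G$ preserves $D$, it follows that $\DD(u\cdot f_0)=\omega(du\cdot f_0)$.

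Write $\xi=w\cdot p$, with $w$ holomorphic and $\g$-valued. As $f_0=a(\psi)p$, we have $s=u\cdot f_0$ for $u=\Ad(a(\psi))w$. Therefore
\[
du\cdot f_0=a(\psi)_*\bigl((\theta w+[H,w])\cdot p\bigr)\,\frac{d\psi}{\psi}.
\]
This takes values in $D$ exactly when $\theta w+[H,w]$ takes values in $\p'$.
\end{proof}

The next lemma solves System~\eqref{system} in terms of $r$ arbitrary functions.

\begin{lemma}\label{pencil}
There are matrices $\Pi(\lambda)$, $\Pi'(\lambda)$ and $C(\lambda)$ with entries in $\C[\lambda]$, where $\Pi(\lambda):\C^r\to T_pZ$ has degree at most $\kappa$, such that
\begin{equation}\label{identities}
(\lambda B+A)\Pi=0,\qquad\Pi'\Pi=1,\qquad\Pi\Pi'+C(\lambda)(\lambda B+A)=1.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\lambda B+A$ is surjective for each $\lambda\in\C$. If it is not, there is a non-zero $\eta\in\g^*$ which vanishes on $\p'$ and satisfies $\eta([H,Y])=-\lambda\eta(Y)$ for all $Y\in\g$. Then $\eta\circ\Ad a(t)$ is a multiple of $\eta$. So $\eta$ vanishes on $\Ad(a(t))\p=\p_{\gamma(t)}$ for every $t\in\C^*$, contradicting Lemma~\ref{span}(b).

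The map $B$ is surjective too. Hence $\lambda B+A$ defines a surjective morphism of vector bundles
\[
T_pZ\otimes\OO\longrightarrow Q_p\otimes\OO(1)
\]
on the projective line with coordinate $\lambda$. Its kernel has rank $r$ and degree $-\kappa$, and is contained in a trivial bundle. It is therefore isomorphic to $\bigoplus_{i=1}^r\OO(-k_i)$, with $k_i\geq0$ and $\sum k_i=\kappa$. The inclusion of the kernel is given by a polynomial matrix $\Pi$ whose columns have degree at most $k_i\leq\kappa$. Over the affine line we obtain an exact sequence of free $\C[\lambda]$-modules. A splitting of this sequence provides $\Pi'$ and $C$.
\end{proof}

It remains to control what happens at the zeros and poles of $\psi$.

\begin{lemma}\label{poles}
The map $\xi\mapsto a(\psi)_*\xi$ extends to an injective morphism of coherent sheaves
\[
T_pZ\otimes\OO(NP)\longrightarrow f_0^*TZ,
\]
which is an isomorphism outside $P$.
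\end{lemma}

\begin{proof}
By Lemma~\ref{span}(a), $T_pZ$ has a basis of vectors $Y_i\cdot p$ with $Y_i\in\g_{k_i}$ and $k_i\geq1$. For $\xi=\sum\xi_i\,(Y_i\cdot p)$ we have
\[
a(\psi)_*\xi=\sum_i\xi_i\,\psi^{k_i}\,(Y_i\cdot f_0).
\]
At a zero of $\psi$ this is holomorphic as soon as the functions $\psi\xi_i$ are, that is, as soon as the $\xi_i$ are sections of $\OO(NP)$. At a pole of $\psi$ we use a basis coming from $\g_{<0}$ in the same way.
\end{proof}

\subsection{Vanishing of the obstructions}
For a finite set $\Delta\subset\Sigma$, which we also regard as a reduced divisor, let $\NN_\Delta\subset\NN$ be the subsheaf of sections vanishing to order at least $2$ at each point of $\Delta$.

\begin{prop}\label{vanishing}
If $\Delta$ has at most four points, then $H^1(\Sigma,\NN_\Delta)=0$.
\end{prop}

\begin{proof}
Consider the line bundle
\[
\LL=\OO\bigl(NP-2\kappa R-(\kappa+2)\Delta\bigr).
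\]
By~\eqref{choiceN} and~\eqref{degrees},
\[
\deg\LL\geq2Ne-8\kappa g-4(\kappa+2)>2g-2+4(\kappa-1)\geq2g-2.
\]
Hence $H^1(\Sigma,\LL)=0$.

We claim that $\theta^k$ maps $\LL$ into $\OO(NP-2\Delta)$ for $0\leq k\leq\kappa$. At a point of $P$ the field $\theta$ vanishes, so it does not lower the order of a meromorphic function. At a point of multiplicity $\nu\geq1$ in $R$, it lowers the order by at most $\nu+1\leq2\nu$. At any other point it preserves holomorphic functions and lowers the order by at most $1$. In each case the claim follows from the definition of $\LL$.

By the claim and Lemma~\ref{poles}, for every local section $u$ of $\LL^{\oplus r}$ the expression
\[
\Psi(u)=a(\psi)_*\,\Pi(\theta)u
\]
is a holomorphic section of $f_0^*TZ$ vanishing to order at least $2$ on $\Delta$. Lemma~\ref{constant} and the first identity in~\eqref{identities} show that $\DD\Psi(u)=0$ outside a finite set, and hence everywhere. So we have a morphism of sheaves of vector spaces
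\[
\Psi:\LL^{\oplus r}\longrightarrow\NN_\Delta.
\]
It is injective by the second identity in~\eqref{identities}. By the third, every solution of~\eqref{system} satisfies $\xi=\Pi(\theta)\Pi'(\theta)\xi$. Thus $\Psi$ is surjective on the stalks at all points outside $P$, $R$ and $\Delta$. Its cokernel is supported on a finite set, so it has no higher cohomology. Therefore $H^1(\NN_\Delta)$ is a quotient of $H^1(\LL)^{\oplus r}=0$.
\end{proof}

\begin{cor}\label{smooth}
Near $f_0$, the horizontal maps $\Sigma\to Z$ form a complex manifold $\mathcal H$, with tangent space $H^0(\Sigma,\NN)$ at $f_0$. Given germs of $\NN$ at up to four distinct points, there is an element of $H^0(\Sigma,\NN)$ with the same $1$-jets at those points.
\end{cor}

\begin{proof}
Since $\deg NP>\max\{0,2g-2\}$, Lemma~\ref{poles} gives $H^1(f_0^*TZ)=0$ and $H^1(K\otimes f_0^*TZ)=0$. The latter implies $H^1(K\otimes f_0^*Q)=0$.

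By the first vanishing, the space of all holomorphic maps $\Sigma\to Z$ is smooth at $f_0$, with tangent space $H^0(f_0^*TZ)$; see~\cite[Section~II.1]{kollar}. By the last one and Grauert's theorem, the spaces $H^0(K\otimes f^*Q)$ form a holomorphic vector bundle near $f_0$. The horizontal maps are the zeros of its section $f\mapsto\omega(df)$. The derivative of this section at $f_0$ is
\[
\DD:H^0(f_0^*TZ)\longrightarrow H^0(K\otimes f_0^*Q).
\]
It is surjective, by Remark~\ref{ode}(i) and Proposition~\ref{vanishing} with $\Delta=\emptyset$. The implicit function theorem gives the first assertion. For the second, Proposition~\ref{vanishing} shows that $H^0(\NN)\to H^0(\NN/\NN_\Delta)$ is surjective.
\end{proof}

\section{General position of the projected surfaces}\label{position}

We now pass from $\Sigma$ to $S$. If $S$ is orientable, let $\BB$ be a small connected neighbourhood of $f_0$ in $\mathcal H$.

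If $S$ is non-orientable, the map $\tau(f)=j\circ f\circ\sigma$ is an antiholomorphic involution of the space of horizontal maps, and it fixes $f_0$. Near $f_0$ its fixed set is a real submanifold of $\mathcal H$, whose tangent space at $f_0$ consists of the $\tau$-invariant elements of $H^0(\NN)$. In this case let $\BB$ be a small connected neighbourhood of $f_0$ in the fixed set.

In both cases, by (T1) and (T2), each $f\in\BB$ induces a weakly conformal harmonic map
\[
x_f:S\to M,
\]
whose lift to $\Sigma$ is $\pi\circ f$. These maps form a smooth family.

\begin{lemma}\label{submersion}
The following maps on $\BB$ are submersions at $f_0$:
\begin{itemize}
\item[(a)] $f\mapsto(x_f(q_1),x_f(q_2))\in M\times M$, for any distinct points $q_1,q_2\in S$;
\item[(b)] $f\mapsto d(x_f)_q(w)\in\R^{2r}$, for any $q\in S$ and non-zero $w\in T_qS$, where $x_f$ is read in a chart of $M$ around $x_{f_0}(q)$.
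\end{itemize}
\end{lemma}

\begin{proof}
Choose lifts to $\Sigma$ of one or two distinct points of $S$, and germs of $\NN$ at these lifts. We claim that some $s\in T_{f_0}\BB$ has the same $1$-jets as the given germs. In the orientable case this is part of Corollary~\ref{smooth}. In the non-orientable case we also prescribe, at the conjugate points, the images of the germs under $\tau$. As $\sigma$ has no fixed points, the points involved are distinct, and there are at most four of them. Corollary~\ref{smooth} gives a section $s$, which we replace by $(s+\tau s)/2$.

Assertion (a) follows from the claim, Remark~\ref{ode}(ii) and the surjectivity of $d\pi$.

For (b), use a complex coordinate $z$ centred at a lift of $q$, and regard $w$ as a non-zero complex number. By the claim and Remark~\ref{ode}(iii), for every $v$ in the fibre of $D$ there is $s\in T_{f_0}\BB$ with $s=zv+O(z^2)$. The derivative of the map in (b) in the direction $s$ is $d\pi(wv)$. By (T1) these vectors fill $\R^{2r}$.
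\end{proof}

We can now prove the embedding theorem for an arbitrary admissible fibration.

\begin{theorem}\label{general}
Let $\pi:Z\to M$ be an admissible fibration with $r\geq3$, and let $S$ be a closed conformal surface. Then $x_f:S\to M$ is a conformal minimal embedding for almost every $f\in\BB$ close to $f_0$. Its area is at most
\[
\tfrac12(4\kappa+3)\,A_0\,(4-\chi(S)).
\]
\end{theorem}

\begin{proof}
We first deal with branch points and with pairs of nearby points. Fix $q\in S$, a complex coordinate $z$ centred at $q$, and a chart of $M$ around $x_{f_0}(q)$. For $f$ close to $f_0$, small $z\in\C$, small $\rho\in\R$ and $|w|=1$, put
\[
F(f,z,\rho,w)=\int_0^1d(x_f)_{z+u\rho w}(w)\,du\in\R^{2r}.
\]
This is a smooth map. It equals $(x_f(z+\rho w)-x_f(z))/\rho$ for $\rho\neq0$, and it equals $d(x_f)_z(w)$ for $\rho=0$.

By Lemma~\ref{submersion}(b) and the compactness of the circle, there is $\delta>0$ such that $F$ is a submersion for $|z|,|\rho|<\delta$, all $w$, and $f$ close to $f_0$. The variables $(z,\rho,w)$ range over a manifold of dimension $4<2r$. So in this region $F^{-1}(0)$ is a submanifold of dimension less than $\dim\BB$, and its projection to $\BB$ has measure zero. Hence, for almost every $f$ close to $f_0$, the map $x_f$ is an injective immersion on the fixed disc $U_q=\{|z|<\delta/2\}$.

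Cover $S$ by finitely many such discs $U_1,\dots,U_l$. The set
\[
W=(S\times S)\setminus\bigcup_i(U_i\times U_i)
\]
is compact and does not meet the diagonal. By Lemma~\ref{submersion}(a), after shrinking $\BB$, the map
\[
(f,q_1,q_2)\longmapsto(x_f(q_1),x_f(q_2))
\]
is a submersion on the product of $\BB$ with a neighbourhood of $W$. The diagonal of $M\times M$ has codimension $2r>4$. As before, for almost every $f$ we get $x_f(q_1)\neq x_f(q_2)$ for all $(q_1,q_2)\in W$.

Thus $x_f$ is an injective immersion for almost every $f$ close to $f_0$. As $S$ is compact, it is an embedding. It is conformal and harmonic, and so it is minimal.

The area of a conformal map equals its energy, and the energy is constant along a connected smooth family of harmonic maps. The energy of $\pi\circ f_0$ is $NeA_0$. If $S$ is orientable, the area of $x_f$ is therefore $NeA_0$, and $g+1=(4-\chi(S))/2$. If $S$ is non-orientable, the area is $NeA_0/2$, and $g+1=2-\chi(S)$. In both cases the bound follows from~\eqref{choiceN}.
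\end{proof}

Theorem~\ref{others} follows by applying Theorem~\ref{general} to Example~\ref{exsphere} with $m=3$ and to Example~\ref{exwolf}. For spheres we obtain the following.

\begin{cor}\label{spheres}
Let $S$ be a closed conformal surface and let $m\geq3$. Suppose that $S$ is orientable or that $m$ is even. Then $S$ has a linearly full conformal superminimal embedding in $\SF^{2m}$, of area at most
\[
\pi\,m(m+1)(2m^2-2m+3)\,(4-\chi(S)).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{general} to $\pi:Z_m\to\RP^{2m}$. By~\eqref{sign} and the hypothesis, $\hat\pi\circ f$ defines a map $S\to\SF^{2m}$. It lifts the embedding $x_f$, so it is an embedding with the same area. It is superminimal by Lemma~\ref{projection}.

The map $\hat\pi\circ f_0$ has the same image as $\hat\pi\circ\gamma$, so it is linearly full. This is an open condition, and hence it holds for $\hat\pi\circ f$ when $f$ is close to $f_0$.
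\end{proof}

\noindent The case $m=4$ is Theorem~\ref{main}. The corollary also gives the existence part of Theorem~\ref{alldim}.

\section{Obstructions to superminimal embeddings}\label{low}

We use Calabi's converse to Lemma~\ref{projection}; see~\cite{calabi} and, for arbitrary Riemann surfaces,~\cite{eellswood}. It says the following. Let $x:\Sigma\to\SF^n$ be a linearly full superminimal immersion of a connected Riemann surface. Then $n=2m$ is even, and there is a horizontal map $f:\Sigma\to Z_m$ such that
\begin{equation}\label{lift}
f=\operatorname{span}(\bar\partial x,\dots,\bar\partial^mx)
\end{equation}
on a dense open set. Moreover $x=\pm\hat\pi\circ f$, with a constant sign.

\begin{prop}\label{parity}
If a non-orientable closed conformal surface has a linearly full superminimal immersion in $\SF^n$, then $n$ is divisible by $4$.
\end{prop}

\begin{proof}
Lift the immersion to a map $x:\Sigma\to\SF^{n}$ with $x\circ\sigma=x$, and let $m$ and $f$ be as above. Since $\sigma$ is antiholomorphic,~\eqref{lift} gives $f\circ\sigma=j\circ f$. By~\eqref{sign} we get $x\circ\sigma=(-1)^mx$. Hence $m$ is even.
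\end{proof}

Below dimension $8$ only the $4$-sphere remains. Recall from~\cite{bryant4} that $Z_2$ is isomorphic to $\CP^3$, and that $D$ corresponds to the contact structure defined by a symplectic form $\Omega$ on $\C^4$. Under this isomorphism the tautological bundle $E$ has determinant $\OO(-2)$. We also need a theorem of Massey~\cite{massey}: the normal Euler number of a closed connected non-orientable surface $S$ smoothly embedded in $\SF^4$ has absolute value at most $4-2\chi(S)$.

\begin{prop}\label{klein}
No Klein bottle has a superminimal embedding in $\SF^7$.
\end{prop}

\begin{proof}
Suppose that $S=\Sigma/\sigma$ has one, where $\Sigma$ has genus $1$. By Proposition~\ref{parity} the surface is linearly full in a totally geodesic $\SF^4$. Let $x:\Sigma\to\SF^4$ be the lifted immersion. Let $f:\Sigma\to\CP^3$ be the associated horizontal map, and let $d$ be its degree.

The map $f$ is an immersion because $x$ is. Two distinct points with the same image under $x$ are exchanged by $\sigma$. They have different images under $f$, because $j$ has no fixed points. Hence $C=f(\Sigma)$ is a smooth curve of genus $1$ and degree $d$.

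The bundle $f^*E$ has degree $-2d$. It contains the line bundle spanned by $\bar\partial x$, which is topologically trivial. Taking real parts identifies the Hermitian complement of this line bundle in $f^*E$ with the normal bundle of $x$. So the normal Euler number of $x$ is $\pm2d$, and that of $S$ is $\pm d$. Massey's theorem gives $d\leq4$.

Let $F$ be a local holomorphic lift of $f$ to $\C^4\setminus\{0\}$. Horizontality means that $\Omega(F,F')=0$, and differentiation gives $\Omega(F,F'')=0$. For $y\in\CP^3$ let $y^\perp$ be the plane $\{\Omega(y,\cdot)=0\}$; every plane has this form. The two identities say that, for $y\in C$, the linear form defining $y^\perp$ vanishes on $C$ to order at least $3$ at $y$.

Suppose that $C$ lies in a plane $y^\perp$. Then $y$ is $\Omega$-orthogonal to the Lagrangian plane spanned by $F$ and $F'$, and so it belongs to that plane. Thus all tangent lines of $C$ pass through $y$, which forces $C$ to be a line. Therefore $C$ is not planar, and $d=4$.

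Let $h$ be the class of a plane section of $C$, and fix $y_0\in C$. Since $C$ has genus $1$, there are nine distinct points $y\in C$ such that $3y+y_0\sim h$. For each of them $y^\perp$ cuts out a divisor $3y+y'$ on $C$. Then $y'\sim y_0$, and so $y'=y_0$. Hence $y_0\in y^\perp$, or equivalently $y\in y_0^\perp$. The plane $y_0^\perp$ therefore contains nine points of a non-planar irreducible quartic, which is impossible.
\end{proof}

Corollary~\ref{spheres}, Calabi's theorem and Propositions~\ref{parity} and~\ref{klein} together prove Theorem~\ref{alldim}.

\begin{remark}
The optimality of the dimension $8$ is proved here only among superminimal surfaces. By~\cite{KKMS}, every non-orientable topological type occurs as an embedded minimal surface in $\SF^4$ for some conformal structure. Our arguments do not decide whether minimal surfaces that are not superminimal can realise \textit{every} conformal structure in some $\SF^n$ with $4\leq n\leq7$. The corresponding question for orientable surfaces in $\SF^4$ and $\SF^5$ is also left open.
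\end{remark}

\end{document}
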